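\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\bk{{\bf k}}
\def\bn{{\bf n}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\be{{\bf e}}
\def\cE{\mathcal{E}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{A short proof of Wasserstein-infinity stability for discrete Riesz energies on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shu's theorem that $N$ points on the torus with low periodic Riesz energy are close to the uniform distribution in the Wasserstein-infinity distance. We mollify the empirical measure with one compactly supported kernel and let the radius run from zero to infinity. This path transports the points to the uniform distribution. Its speed is controlled by the $L^2$ error of the mollified measure, and a weighted integral of the same error is controlled by the energy. The Cauchy--Schwarz inequality then gives the theorem. The argument covers all parameters $s<d$, gives the optimal additive error $N^{s/d-1}$ for $0<s<d$, and reproves the continuous stability inequality of Shu and Wang instead of using it.
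\end{abstract}

\section{Introduction}

Let $N\ge 2$, and let $\vec{\bx}=(\bx_1,\dots,\bx_N)$ be a configuration of points on $\T^d=(\R/\Z)^d$. We study how its discrete interaction energy controls its empirical measure, these being
\begin{equation}
E_N(\vec{\bx})=\frac{1}{2N(N-1)}\sum_{i\ne j}W(\bx_i-\bx_j)\,,\qquad
\rho_N[\vec{\bx}]=\frac1N\sum_{i=1}^N\delta_{\bx_i}\,.
\end{equation}
The potential $W=W_s$ is the periodic Riesz potential with parameter $s<d$. With the convention $\hat f(\bk)=\int f(\bx)e^{-2\pi i\bk\cdot\bx}\rd\bx$, it is given by
\begin{equation}
\hat W(0)=0\,,\qquad \hat W(\bk)=|\bk|^{s-d}\quad\text{for }\bk\in\Z^d\setminus\{0\}\,.
\end{equation}
As usual, we take the representative which is continuous as a map $\T^d\to(-\infty,\infty]$; Lemma \ref{lem_W} constructs it. We write $|\bx-\by|$ for the distance on $\T^d$. The Wasserstein-infinity distance $d_\infty(\mu,\nu)$ is the infimum of all $L$ such that some coupling of $\mu$ and $\nu$ is supported in $\{|\bx-\by|\le L\}$.

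The continuous energy $E[\rho]=\frac12\iint W(\bx-\by)\rd\rho(\bx)\rd\rho(\by)$ is minimized among probability measures by the uniform distribution $1$, and $E[1]=0$. Shu and Wang \cite{SW} proved the stability inequality $d_\infty(\rho,1)\le CE[\rho]^\gamma$, where
\begin{equation}\label{gamma}
\gamma=\left\{\begin{array}{ll}
\frac{1}{2d-s}\,, & d\ge2,\text{ or }d=1,\ s<0\,,\\[3pt]
\frac12\,, & d=1,\ 0<s<1\,,\\[3pt]
\frac12-\epsilon\,, & d=1,\ s=0\,,
\end{array}\right.
\end{equation}
and $\epsilon\in(0,\frac12)$ is arbitrary. For $s\ge0$ this says nothing about empirical measures, whose continuous energy is infinite. Shu \cite[Theorem 1.3]{Shu} obtained a discrete counterpart, and our purpose is to give a simple proof of it in the following explicit form. Constants denoted by $c,C$ are positive, may change from line to line, and depend only on $d$, $s$ (and $\epsilon$, when present) unless a subscript indicates more. Put
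\begin{equation}
\eta_N=\left\{\begin{array}{ll}
N^{s/d-1}\,, & 0<s<d\,,\\
N^{-1}\ln N\,, & s=0\,,\\
N^{-1}\,, & s<0\,.
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm_main}
Let $s<d$, and let $\gamma$ be as in \eqref{gamma}. There is a constant $C_0=C_0(d,s)$ such that, for all $N\ge2$ and $\vec{\bx}\in(\T^d)^N$, the quantity $\cE=E_N(\vec{\bx})+C_0\eta_N$ is positive and
\begin{equation}\label{main}
d_\infty(\rho_N[\vec{\bx}],1)\le C\cE^\gamma\,.
\end{equation}
If $d=1$ and $s=0$, then also $d_\infty(\rho_N[\vec{\bx}],1)\le C\sqrt{\cE\ln(2+1/\cE)}$.
\end{theorem}

The statement in \cite{Shu} is \eqref{main} with $\eta_N$ replaced by $N^{-\lambda}$ for some $\lambda>0$. Theorem \ref{thm_main} gives $\lambda=1$ for $s<0$ and any $\lambda<1$ for $s=0$, as in \cite{Shu}. For $0<s<d$ it gives $\lambda=1-s/d$. No larger $\lambda$ keeps $\cE$ nonnegative, since $\min E_N\le-cN^{s/d-1}$ for large $N$ by \cite{HSSS}. The smooth perturbations of $W$ allowed in \cite[Remark 1.4]{Shu} are treated in Remark \ref{rem_pert}.

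\begin{remark}
For $d=1$, $s=0$, the exponent is printed in \cite{Shu} as $\frac12+\epsilon$. This is a misprint: the proof there gives $\frac12-\epsilon$, and the inequality is false for $\frac12<\gamma\le1$. Indeed, draw the points independently from the density $1+a\cos2\pi x$, $0<a<1$. Then $E_N$ has mean $a^2/4$, while $\int\cos2\pi x\rd\rho_N$ has mean $a/2$ and is at most $2\pi d_\infty(\rho_N,1)$. By Jensen's inequality we would get $a\le C(a^2+CN^{-\lambda})^\gamma$. This fails on letting $N\to\infty$ and then $a\to0$.
\end{remark}

The proof in \cite{Shu} has two parts. One is the inequality of \cite{SW}, which rests on a Hall-type description of $d_\infty$, an isoperimetric inequality and a regularization of sets. The other is the choice of a mollification radius adapted to the configuration. This uses the expansion of $W$ at the origin, a classification of the pairs $(i,j)$ by distance and an induction over scales, and it is done separately for $0<s<d$ and $s=0$. We need neither part. Our proof uses only Fourier series, the flow of a smooth vector field and weak compactness of probability measures.

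The ingredients have the following origins. Writing a potential as a superposition of convolution squares goes back to Fefferman and de la Llave \cite{FL}; see also \cite{HS}. Hess-Childs, Rosenzweig and Serfaty \cite{HRS} truncated such a superposition at the scale $N^{-1/d}$ to obtain coercivity in negative Sobolev norms with the sharp additive error. Our energy estimate, Theorem \ref{thm_E}, is their argument carried out on the torus with a compactly supported kernel. Transporting a measure by the flow of a continuity equation is Moser's method \cite{Mos}. It was applied to paths of mollifications by Rivi\`ere and Ye \cite{RY}, and to heat flows by Kim and Milman \cite{KM}. Sodin and Tsirelson \cite{ST} related $d_\infty$ to vector fields with prescribed divergence. Borda and Cuenin \cite[Theorem 3]{BC} bounded $d_\infty$ on $\T^d$ by Fourier coefficients, given a lower bound on the mass of small balls.

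What we add is the transport estimate of Theorem \ref{thm_T}, which holds for every probability measure, and the use of the same kernel for the energy and for the transport. Both estimates then involve the same function of the scale, so there is no radius to select from the configuration and no Fourier multipliers to compare.

The mean field limit of minimizers \cite[Theorem 1.7]{Shu} follows at once, with an explicit rate. We do not claim that this rate is optimal.

\begin{corollary}
If $\vec{\bx}$ minimizes $E_N$, then $d_\infty(\rho_N[\vec{\bx}],1)\le C\eta_N^\gamma$.
\end{corollary}

\begin{proof}
The average of $E_N$ over $(\T^d)^N$ is $\frac12\hat W(0)=0$. Hence a minimizer has $\cE\le C_0\eta_N$.
\end{proof}

Section \ref{sec_main} deduces Theorem \ref{thm_main} from the energy and transport estimates. Section \ref{sec_W} gives the formula for $W$ that we need. The two estimates are proved in Sections \ref{sec_E} and \ref{sec_T}.

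\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Fix a radial function $\phi\ge0$ in $C_c^\infty(B(0;1/2))$ with $\int_{\R^d}\phi=1$, and let $\zeta(\bz)=2\bz\,\phi(\bz)$. Then $|\zeta|\le\phi$ and $\int_{\R^d}\zeta=0$. For every $r>0$, define a function on $\T^d$ by
\begin{equation}
\phi_r(\bx)=\sum_{\bn\in\Z^d}r^{-d}\phi\Big(\frac{\bx+\bn}{r}\Big)\,,
\end{equation}
and define $\zeta_r$ in the same way. Their Fourier coefficients are $\hat\phi(r\bk)$ and $\hat\zeta(r\bk)$, where $\hat\phi,\hat\zeta$ are the Fourier transforms on $\R^d$. Given a probability measure $\rho$, set
\begin{equation}
D_\rho(r)=\|\phi_r*\rho-1\|_{L^2}^2\,,\qquad
\omega(r)=\|\phi_r-1\|_{L^2}^2+\|\zeta_r\|_{L^2}^2\,.
\end{equation}
Convolutions and norms are taken on $\T^d$. For each real $m\ge d$, Parseval's identity and the rapid decay of $\hat\phi,\hat\zeta$ give
\begin{equation}\label{omega}
\omega(r)\le C_m\sum_{\bk\ne0}(1+r|\bk|)^{-m-1}\le C_m r^{-m}\qquad\text{for all }r>0\,,
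\end{equation}
since the sum is $O(r^{-d})$ for $r\le1$ and $O(r^{-m-1})$ for $r\ge1$.

The first estimate says that the energy controls $D_\rho$ above the typical distance between particles.

\begin{theorem}\label{thm_E}
There is a constant $C_0=C_0(d,s)$ such that $\cE=E_N(\vec{\bx})+C_0\eta_N$ satisfies $\cE\ge1/N$ and, with $\rho=\rho_N[\vec{\bx}]$,
\begin{equation}\label{energy}
I:=\int_{N^{-1/d}}^\infty r^{d-s-1}D_\rho(r)\rd r\le C\cE\,.
\end{equation}
\end{theorem}

The second says that $D_\rho$ controls the transport distance.

\begin{theorem}\label{thm_T}
Every probability measure $\rho$ on $\T^d$ satisfies
\begin{equation}\label{transport}
d_\infty(\rho,1)\le\int_0^\infty\min\Big\{1,\,2\sqrt{\omega(r)D_\rho(r)}\Big\}\rd r\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume $\cE<\infty$. Let $\rho=\rho_N[\vec{\bx}]$ and $R\ge N^{-1/d}$. In \eqref{transport}, bound the integrand by $1$ on $(0,R)$. On $(R,\infty)$, use the Cauchy--Schwarz inequality and \eqref{energy}. This gives
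\begin{equation}\label{CS}
d_\infty(\rho,1)\le R+C\Big(\cE\int_R^\infty r^{s-d+1}\omega(r)\rd r\Big)^{1/2}\,.
\end{equation}
We take $R=\cE^\gamma$, which is allowed because $\cE\ge1/N$ and $\gamma\le1/d$.

In the first and third cases of \eqref{gamma} we have $1/\gamma>2$ and $m:=1/\gamma+s-d\ge d$. By \eqref{omega} with this $m$, the integral in \eqref{CS} is at most $CR^{2-1/\gamma}=CR^2/\cE$. Hence $d_\infty(\rho,1)\le CR$.

In the second case, $d=1$ and $0<s<1$, we have $\omega(r)\le C\min\{r^{-1},r^{-3}\}$. The integral is then bounded independently of $R$, so $d_\infty(\rho,1)\le C\cE^{1/2}$.

For $d=1$ and $s=0$, the same bound on $\omega$ shows that the integral is at most $C\ln(2+1/R)$. The choice $R=\cE^{1/2}$ gives the logarithmic refinement.
\end{proof}

\section{A formula for the periodic Riesz potential $W_s$}\label{sec_W}

Since $\hat\phi$ is real, radial and rapidly decaying, with $\hat\phi(0)=1$, the number
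\begin{equation}
\kappa=\int_0^\infty r^{d-s-1}\hat\phi(r\be)^2\rd r
\end{equation}
lies in $(0,\infty)$ and does not depend on the unit vector $\be$. Define
\begin{equation}
K_r=\phi_r*\phi_r-1=(\phi_r-1)*(\phi_r-1)\,.
\end{equation}
The first expression shows that $K_r\ge-1$, that $\|K_r\|_{L^1}\le2$, and that $K_r(\bx)=-1$ for $|\bx|\ge r$. The second, together with the evenness of $\phi_r$, shows that $|K_r|\le K_r(0)\le\omega(r)$.

\begin{lemma}\label{lem_W}
For every $s<d$ and every $\bx\in\T^d$,
\begin{equation}\label{Wformula}
\kappa W(\bx)=\int_0^\infty r^{d-s-1}K_r(\bx)\rd r\,.
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely in $L^1(\T^d)$, because $s<d$ and $\|K_r\|_{L^1}\le\min\{2,\omega(r)\}$. Its mean is zero, and its Fourier coefficient at $\bk\ne0$ is
\[
\int_0^\infty r^{d-s-1}\hat\phi(r\bk)^2\rd r=\kappa|\bk|^{s-d}\,.
\]
Thus \eqref{Wformula} holds almost everywhere, and it remains to see that the right side is continuous with values in $(-\infty,\infty]$. Away from $0$ this follows by dominated convergence. At $0$ the right side is maximal, and it is lower semicontinuous by Fatou's lemma, since $K_r\ge-\min\{1,\omega(r)\}$. So it is continuous there too.
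\end{proof}

\section{Proof of Theorem \ref{thm_E}}\label{sec_E}

Write $\rho=\rho_N[\vec{\bx}]$ and $\ell=N^{-1/d}$. By Lemma \ref{lem_W},
\begin{equation}\label{h}
2\kappa E_N(\vec{\bx})=\int_0^\infty r^{d-s-1}h(r)\rd r\,,\qquad
h(r)=\frac{1}{N(N-1)}\sum_{i\ne j}K_r(\bx_i-\bx_j)\,.
\end{equation}
For $r<\ell$ we use only $h(r)\ge-1$. For $r\ge\ell$ we restore the diagonal terms. Expanding the square gives $D_\rho(r)=N^{-2}\sum_{i,j}K_r(\bx_i-\bx_j)$, so
\begin{equation}
h(r)=\frac{ND_\rho(r)-K_r(0)}{N-1}\ge D_\rho(r)-\frac{2\omega(r)}{N}\,.
\end{equation}
Insert these two bounds in \eqref{h}. Then apply \eqref{omega}, with $m=d$ for $r\le1$ and with a large $m$ for $r\ge1$, to get
\begin{equation}\label{Ibound}
\begin{split}
I-2\kappa E_N(\vec{\bx})
&\le\frac{\ell^{d-s}}{d-s}+\frac2N\int_\ell^\infty r^{d-s-1}\omega(r)\rd r\\
&\le CN^{s/d-1}+\frac CN\Big(1+\int_\ell^1r^{-s-1}\rd r\Big)\le C_1\eta_N\,,
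\end{split}
\end{equation}
where $C_1=C_1(d,s)$. With $C_0=2+C_1/(2\kappa)$ this reads $\cE\ge I/(2\kappa)+2\eta_N$. Both claims follow, since $I\ge0$ and $2\eta_N\ge1/N$. \qed

\begin{remark}[The continuous inequality]
For any probability measure $\rho$, Lemma \ref{lem_W} and Fubini's theorem give $2\kappa E[\rho]=\int_0^\infty r^{d-s-1}D_\rho(r)\rd r$. Hence \eqref{CS} holds for all $R>0$ with $E[\rho]$ in place of $\cE$, and we recover the inequality $d_\infty(\rho,1)\le CE[\rho]^\gamma$ of \cite{SW}.
\end{remark}

\begin{remark}[Smooth perturbations]\label{rem_pert}
Let $\Phi$ be smooth and even with mean zero, and let $E_N^\Phi$ be its discrete energy. Theorem \ref{thm_main} remains true for the potential $W+\theta\Phi$ if $|\theta|$ is small in terms of $d,s,\Phi$.

To see this, expand $I$ by Parseval's identity. For $0<|\bk|\le1/\ell$, the coefficient of $|\hat\rho(\bk)|^2$ is at least $|\bk|^{s-d}\int_1^\infty r^{d-s-1}\hat\phi(r\be)^2\rd r$, and this integral is positive because $\hat\phi$ is analytic. The rapid decay of $\hat\Phi$ therefore gives
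\[
|E_N^\Phi(\vec{\bx})|\le\sum_{\bk\ne0}|\hat\Phi(\bk)||\hat\rho(\bk)|^2+\frac{|\Phi(0)|}{N}\le C_\Phi\Big(I+\frac1N\Big)\,.
\]
Note that $I<\infty$, since $D_\rho\le\omega$. If $4\kappa C_\Phi|\theta|\le1$, then \eqref{Ibound} yields $I\le4\kappa(E_N+\theta E_N^\Phi)(\vec{\bx})+C\eta_N$. So Theorem \ref{thm_E} holds for the perturbed energy, and the rest of the proof is unchanged.
\end{remark}

\section{Proof of Theorem \ref{thm_T}}\label{sec_T}

We move the mass along the path $r\mapsto\phi_r*\phi_r*\rho$, treating the radius $r$ as time. Let $L$ be the right side of \eqref{transport}, and write $a(r)=\sqrt{\omega(r)D_\rho(r)}$.

\medskip
{\bf STEP 1}: bound the speed of the path.

Define smooth functions of $(r,\bx)\in(0,\infty)\times\T^d$ by
\begin{equation}
g_r=\phi_r*\rho\,,\qquad f_r=\phi_r*g_r\,,\qquad J_r=\zeta_r*g_r\,.
\end{equation}
Differentiating $r^{-d}\phi(\bx/r)$ shows that $2\partial_r\phi_r=-\nabla\cdot\zeta_r$. Since $\partial_rf_r=2(\partial_r\phi_r)*g_r$, we have
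\begin{equation}\label{cont}
\partial_rf_r+\nabla\cdot J_r=0\,.
\end{equation}
From $|\zeta_r|\le\phi_r$ and $g_r\ge0$ we get $|J_r|\le f_r$. Moreover,
\[
J_r=\zeta_r*(g_r-1)\,,\qquad f_r-1=(\phi_r-1)*(g_r-1)\,,
\]
so the Cauchy--Schwarz inequality gives $|J_r|\le a(r)$ and $|1-f_r|\le a(r)$ everywhere. Consequently $|J_r|=f_r|J_r|+(1-f_r)|J_r|\le2a(r)f_r$. Altogether,
\begin{equation}\label{speed}
|J_r|\le\min\{1,2a(r)\}\,f_r\,.
\end{equation}

{\bf STEP 2}: follow the flow.

Since $f_r$ may vanish, we fix $\delta\in(0,1)$ and set
\begin{equation}
\mu_r^\delta=\frac{f_r+\delta}{1+\delta}\,,\qquad v_r^\delta=\frac{J_r}{f_r+\delta}\,.
\end{equation}
The vector field $v^\delta$ is smooth. By \eqref{cont}, the probability densities $\mu_r^\delta$ solve $\partial_r\mu_r^\delta+\nabla\cdot(\mu_r^\delta v_r^\delta)=0$. By Liouville's formula, the flow map $T_\delta$ of $v^\delta$ from time $\delta$ to time $1/\delta$ therefore pushes $\mu_\delta^\delta$ forward to $\mu_{1/\delta}^\delta$. By \eqref{speed}, it moves every point by at most $L$. Thus $\pi_\delta=(\mathrm{id},T_\delta)_\#\mu_\delta^\delta$ is a coupling of these two densities supported in the closed set $\{|\bx-\by|\le L\}$.

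The Fourier coefficients of $f_r$ are $\hat\phi(r\bk)^2\hat\rho(\bk)$. Hence $\mu_\delta^\delta\to\rho$ and $\mu_{1/\delta}^\delta\to1$ weakly as $\delta\to0$. By compactness, $\pi_\delta$ converges weakly along some sequence $\delta\to0$. The limit is a coupling of $\rho$ and $1$ supported in the same closed set, so $d_\infty(\rho,1)\le L$. \qed

\end{document}
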